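\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Singular blowups in the no-sign obstacle problem]
{A short proof of the uniqueness of singular blowups in the no-sign
obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Feng and Li that a solution of
the no-sign obstacle problem has only one blowup at each singular point. The
squared distance from the rescalings to a polynomial blowup is a difference of
two monotone functions, so it has a limit, and this limit must be zero. Only
Green's formula and the interior estimate for the Laplacian are used.
\end{abstract}

\maketitle

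\section{Introduction}

Let $B_1$ be the unit ball of $\mathbb{R}^n$, and let $u\in C^1(B_1)$ be a
distributional solution of the no-sign obstacle problem
\begin{equation}\label{eq}
\Delta u=\chi_{B_1\setminus\Lambda}\ \text{ in } B_1,
\qquad \Lambda:=\{u=|Du|=0\}.
\end{equation}
Write $u_r(x):=r^{-2}u(rx)$, and let $\mathcal{Q}$ be the set of homogeneous
quadratic polynomials $p$ with $\Delta p=1$. Suppose that the origin lies on
the free boundary $\partial\Lambda\cap B_1$. It is a \emph{singular point},
written $0\in\Sigma$, if
\begin{equation}\label{sing}
u_{r_j}\to q\quad\text{for some } q\in\mathcal{Q}
\text{ and some sequence } r_j\to0.
\end{equation}
Convergence in $L^1_{loc}(\mathbb{R}^n)$ is enough here. The question whether
the blowup $q$ can depend on the sequence was posed in
\cite[Notes to Chapter 7]{PSU12}. Chen, Feng and Li \cite{CFL22} settled it
with the following theorem, of which we give a simpler proof.

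\begin{theorem}\label{main}
Let $u$ be a solution of \eqref{eq} with $0\in\Sigma$, and let $q$ be as in
\eqref{sing}. Then $u_r\to q$ in $C^{1,\alpha}_{loc}(\mathbb{R}^n)$ as
$r\to0$, for every $\alpha\in(0,1)$.
\end{theorem}

For $0<r<1$ and $p\in\mathcal{Q}$, set
\[
M(r,p):=\int_{\partial B_1}(u_r-p)^2,
\qquad
\Lambda_r:=\{x\in B_1: rx\in\Lambda\}.
\]
The theorem comes from one inequality, which is proved in full below. It puts
no sign condition on $p$, and its right-hand side is linear in $p$.

\begin{lemma}\label{key}
Let $u$ be a solution of \eqref{eq} with $0\in\Sigma$. For every
$p\in\mathcal{Q}$, the function $M(\cdot,p)$ is $C^1$ on $(0,1)$, and
\begin{equation}\label{ineq}
\frac r2\,\frac{d}{dr}M(r,p)\ \ge\ \int_{\Lambda_r}p.
\end{equation}
\end{lemma}

\begin{remark}
The computation behind Lemma \ref{key} is that of Weiss \cite{W99} and Monneau
\cite{M03} for the classical obstacle problem, written in terms of $u-p$ as
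in, for instance, \cite{FS19}. For $p\ge0$ it gives Monneau's monotonicity
formula. The idea of using that formula in the no-sign problem, with
nonnegative polynomials that need not be blowups, is due to \cite{CFL22}.

The proof in \cite{CFL22} takes two blowups in $\mathcal{Q}$ and identifies
them by diagonalizing their difference, varying $p$ in one-parameter families,
and computing fourth moments on the sphere. To deduce convergence from this,
one must also know that every sequence $u_{s_j}$ with $s_j\to0$ has a
subsequence converging to an element of $\mathcal{Q}$. The standard proof of
that fact uses the optimal $C^{1,1}$ regularity of $u$ and the classification
of blowups; see \cite{CKS00} and \cite[Chapters 2 and 3]{PSU12}.

Here we keep the right-hand side of \eqref{ineq} and apply the inequality to
$q$ itself, even if $q$ changes sign. A second blowup never appears. This
removes the matrix computation, the optimal regularity and the classification
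of blowups. The step is akin to arguments for Fej\'er monotone sequences in
Hilbert space, where convergence of the distances to the points of a set
extends to its affine hull; see \cite{AB25} for that circle of ideas.
\end{remark}

\section{Proof of Theorem \ref{main}}

The only result we quote is the interior estimate for the Laplacian: if
$f\in L^1(B_{2R})$, $\Delta f\in L^\infty(B_{2R})$ and $1<s<\infty$, then
$f\in W^{2,s}(B_R)$ and
\[
\|f\|_{W^{2,s}(B_R)}\le C(n,s,R)
\left(\|f\|_{L^1(B_{2R})}+\|\Delta f\|_{L^\infty(B_{2R})}\right).
\]
(Split $f$ into a Newtonian potential and a harmonic function, and use
\cite[Theorems 9.9 and 2.10]{GT01}.) We have $|\Delta u_r|\le1$, and
$W^{2,s}(B_R)$ embeds compactly in $C^{1,\alpha}(\overline{B_R})$ for large
$s$. Hence, along any sequence $r\to0$,
\begin{equation}\label{up}
u_r\to q\ \text{in } L^1_{loc}
\quad\Longrightarrow\quad
u_r\to q\ \text{in } C^{1,\alpha}_{loc}\ \text{ for all }\alpha\in(0,1).
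\end{equation}
The estimate also gives $u\in W^{2,2}_{loc}(B_1)$. So $r\mapsto u_r$ is a
$C^1$ map from $(0,1)$ to $W^{1,2}(B_1)$, which justifies the
differentiations below.

\begin{proof}[Proof of Lemma \ref{key}]
Put $w:=u_r-p$ and $\dot w:=r\partial_r w$. Since $x\cdot Dp=2p$,
\[
\dot w=x\cdot Du_r-2u_r=x\cdot Dw-2w.
\]
Thus $\dot w=0$ and $w=-p$ on $\Lambda_r$, while $\dot w=\partial_\nu w-2w$ on
$\partial B_1$. As $\Delta w=-\chi_{\Lambda_r}$ in $B_1$, Green's formula
reads
\[
\int_{B_1}Dw\cdot D\varphi-2\int_{\partial B_1}w\varphi
=\int_{\partial B_1}\dot w\varphi+\int_{\Lambda_r}\varphi,
\qquad \varphi\in W^{1,2}(B_1).
\]
Let $E(r):=\int_{B_1}|Dw|^2-2\int_{\partial B_1}w^2$. The choices
$\varphi=\dot w$ and $\varphi=w$ give, respectively,
\begin{equation}\label{two}
\frac r2\,E'(r)=\int_{\partial B_1}\dot w^2,
\qquad
E(r)=\frac r2\,\frac{d}{dr}M(r,p)-\int_{\Lambda_r}p.
\end{equation}
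By \eqref{sing} and \eqref{up}, along $r=r_j$ we have $w\to h:=q-p$ in
$C^1(\overline{B_1})$. The polynomial $h$ is harmonic and homogeneous of
degree two, so
\[
E(r_j)\to\int_{\partial B_1}h\,(\partial_\nu h-2h)=0.
\]
By the first identity in \eqref{two}, $E$ is nondecreasing, and therefore
$E\ge0$ on $(0,1)$. The second identity now gives \eqref{ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p_0:=|x|^2/(2n)\in\mathcal{Q}$, and fix $K>0$ so large that
$q+Kp_0\ge0$. By Lemma \ref{key}, the nonnegative functions
\[
M(r,p_0)\qquad\text{and}\qquad M(r,q)+K\,M(r,p_0)
\]
have derivatives at least $\frac2r\int_{\Lambda_r}p_0\ge0$ and
$\frac2r\int_{\Lambda_r}(q+Kp_0)\ge0$, respectively. So both have finite
limits as $r\to0$, and hence so does $M(r,q)$. This last limit is zero,
because $M(r_j,q)\to0$ by \eqref{sing} and \eqref{up}.

For any $R>0$ and $r<1/R$, polar coordinates now give
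\[
\int_{B_R}(u_r-q)^2=\int_0^R t^{n+3}M(rt,q)\,dt\longrightarrow0
\quad\text{as } r\to0,
\]
and the theorem follows from \eqref{up}.
\end{proof}

\end{document}
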